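\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[theorem]
\newcommand{\ru}[1]{\xrightarrow{#1}}
\newcommand{\uc}{{\uparrow}}
\newcommand{\Post}{\mathsf{Post}}
\newcommand{\Pred}{\mathsf{Pred}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\dia}[1]{\langle #1\rangle}
\renewcommand{\paragraph}{\subsubsection*}

\begin{document}
\title[The Decidability Frontier for Lossy WSTS]{The Decidability Frontier of Model Checking for Lossy WSTS}
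\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which properties of the modal $\mu$-calculus can be model checked on lossy channel systems. For every formula, either one generic procedure decides it on all effective lossy well-structured transition systems (WSTS), or a finite \emph{obstruction} makes it undecidable on systems with four lossy channels or four lossy counters. Telling the two cases apart is decidable, and \textsc{ExpTime}-complete. For universal properties the classification extends to all effective WSTS, lossy or not, where the decidable properties are exactly the $F_\sigma$ ones. We also show that trace boundedness does not make liveness decidable for $\infty$-effective complete deterministic WSTS, contrary to a theorem of Chambart, Finkel, and Schmitz (\emph{Theor.\ Comput.\ Sci.}, 2016).

\smallskip\noindent\textsc{Keywords.} WSTS, lossy channel system, model checking, $\mu$-calculus, parity game
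\end{abstract}
\maketitle

\section{Introduction}

\paragraph{General Context}
Well-structured transition systems (WSTS) come with generic algorithms for coverability and termination \cite{ACJT,FS}. Liveness is another matter. On lossy channel systems (LCS), reachability is decidable \cite{AJ1}, whereas recurrent reachability is not, and neither are LTL and CTL model checking \cite{AJ2}. These results raise the question of \emph{which} temporal properties can be verified on such systems.

\paragraph{Known Fragments}
Most answers restrict the property. Bouajjani and Mayr \cite{BM} examine several logics on lossy counter systems, and Martos-Salgado and Rosa-Velardo \cite{MR} examine fragments of LTL on reset nets. Decidable branching-time fragments and games appear in \cite{KSS,KS,ABO}. Baier, Bertrand, and Schnoebelen \cite{BBS,BS} unify many of these results through a \emph{guarded} $\mu$-calculus, whose fixed points converge after finitely many iterations. Undecidability results are collected in \cite{Mayr,cheat}. These works give sufficient conditions on one side and particular undecidable problems on the other. To our knowledge, no necessary and sufficient condition was known.

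Other answers restrict the system. Chambart, Finkel, and Schmitz \cite{CFS} study trace bounded complete deterministic WSTS, and Blondin, Finkel, and Goubault-Larrecq \cite{BFG} study very-WSTS. Both works address linear-time properties, and the former suggests looking for extensions in the direction of the guarded $\mu$-calculus.

\paragraph{This Work}
We answer the question for the whole modal $\mu$-calculus, with both actions and state predicates, on unrestricted LCS. We attach to each formula $\varphi$ a notion of \emph{obstruction}: a transition system on which two variants of the evaluation game of $\varphi$ have opposite winners. Our main result, Theorem~\ref{th:main}, is that
\begin{quote}
\emph{model checking $\varphi$ on LCS is decidable if and only if neither $\varphi$ nor $\neg\varphi$ has an obstruction, and this condition is decidable.}
\end{quote}
The positive half (Section~\ref{sec:dec}) uses a single procedure for all formulae and all effective lossy WSTS. The negative half (Section~\ref{sec:undec}) already holds for lossy counter machines. All the classes of systems between these two therefore have the same decidable properties, and our procedure decides every one of them. We settle the complexity of the criterion in Section~\ref{sec:cplx}.

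Section~\ref{sec:verif} draws some consequences. The guarded fragment turns out to be one of four decidable fragments of the same kind. Every formula that defines a $\mathbf\Delta^0_2$ set of trees is decidable. One can also decide whether the whole set of configurations that satisfy $\varphi$ is computable. In Section~\ref{sec:all} we drop lossiness, and classify the universal properties, LTL included, over all effective WSTS. Along the way, we give a counterexample to the liveness theorem of \cite{CFS} (Section~\ref{sub:tb}).

Several ingredients are borrowed. Our procedure asks whether all the systems that fit some finite information satisfy $\varphi$, as in generalized model checking \cite{BG}. The ranks in Lemma~\ref{lem:range} are a form of progress measure \cite{KK}. The machine in Lemma~\ref{lem:timer} adapts the budget technique of Mayr \cite{Mayr}. Following a limit of strategies, and switching to a genuine strategy on request, is an idea found in the study of $\mathbf\Pi^0_2$ tree languages by Cavallari, Michalewski, and Skrzypczak \cite{CMS}. The main new difficulty is that losses let the opponent undo such a switch infinitely often.

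\section{Background}

\subsection{A Running Example}\label{sub:ex}
Consider a client that queues requests (action $a$), at some point starts to flush its queue (action $b$), and then sends the requests one at a time (action $c$). It is a one-counter system, whose traces are the prefixes of the words $a^nbc^n$. It satisfies the formula
\[
  \chi=\nu X.\bigl([a]X\wedge[b]\,\mu X'.[c]X'\bigr),
\]
which says that every flush terminates. However, any finite system that simulates the client has an infinite trace in $a^*bc^\omega$, and thus violates $\chi$. Obstructions capture this phenomenon for arbitrary formulae.

\subsection{Definitions}

\paragraph{Transition Systems}
Let $\Sigma$ and $\mathrm{AP}$ be finite sets of actions and propositions. A \emph{labeled transition system} (LTS) $\cS$ has a set $S$ of states, an initial state $s_0$, relations ${\ru a}\subseteq S\times S$ for $a\in\Sigma$, and a labeling $\lambda\colon S\to2^{\mathrm{AP}}$. We write $\Post_\cS(s)$ for the set of successors of $s$, and $\Pred(U,a)$ for the set of states with an $a$-successor in $U$.

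A \emph{well quasi ordering} (wqo) is a quasi ordering in which every infinite sequence has terms $s_i\le s_j$ with $i<j$. Every subset $U$ of a wqo has a finite \emph{basis}, that is, a finite subset whose upward closure contains $U$. Finite products of wqos are wqos. We write $\uc s=\{t\mid s\le t\}$.

A \emph{WSTS} is an LTS with a wqo on $S$ such that $s'\ge s\ru at$ implies $s'\ru at'$ for some $t'\ge t$. It is \emph{lossy} if
\[
  s'\ge s\ru at\ge t'\quad\text{implies}\quad s'\ru at'.
\]
No relation between $\lambda$ and $\le$ is required.

\paragraph{Formulae}
We present $\mu$-calculus formulae as alternating parity automata \cite{Wilke}. An automaton is a finite directed graph on a set $Q$, with an initial state $q_0$ and priorities $\Omega\colon Q\to\{2,\dots,d\}$. Each state is
\begin{itemize}
\item a literal over $\mathrm{AP}$, without successors, or
\item a disjunction or a conjunction, with any number of successors, or
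\item a \emph{diamond} $\dia a$ or a \emph{box} $[a]$, with one successor.
\end{itemize}
Diamonds and boxes are the \emph{modal} states, and we require every cycle to contain one. Every formula can be translated into such an automaton. The translation is polynomial when each variable is separated from its binder by a modality. The automaton for $\neg\varphi$ is obtained by dualizing the states and adding one to the priorities. From now on we identify a formula with its automaton.

\paragraph{Evaluation Games}
The game of $\varphi$ on $\cS$ has positions $(s,q)\in S\times Q$ and starts at $p_0=(s_0,q_0)$. Eve owns the disjunctions, the diamonds, and the literals that are false at $s$. Adam owns the other positions. At a disjunction or conjunction, the owner moves to $(s,q')$ for some successor $q'$ of $q$. At $\dia a$ or $[a]$, with successor $q'$, the owner makes a \emph{modal move} to some $(t,q')$ with $s\ru at$, and we say that this move \emph{enters} $t$.

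A player who cannot move loses. An infinite play contains infinitely many modal moves. It is \emph{even} or \emph{odd} according to its largest recurring priority, and Eve wins the even plays. We have $\cS\models\varphi$ if and only if Eve wins the game. On any LTS, one of the two players has a positional winning strategy \cite{EJ91,Zielonka}.

We shall use the following elementary construction several times.

\begin{fact}\label{fact:reg}
Let $E\subseteq Q$ and $e\in\{0,1\}$. Extend the automaton with a register that holds the largest priority seen since it last left $E$, the current priority included. This changes neither the plays nor their priorities. Let $\pi$ be the value of the register at states of $E$, and be $e$ elsewhere. If a play visits $E$ infinitely often, then its largest recurring value of $\pi$ is its largest recurring priority. For any other infinite play this value is $e$.
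\end{fact}

\subsection{Working Hypotheses}
A lossy WSTS is \emph{effective} if $S$ is a decidable set, $\le$ and $\lambda$ are computable, each $\Post_\cS(s)$ is finite and computable, and emptiness is decidable for Boolean combinations of the sets $\uc z$, $\Pred(\{z\},a)$, and $\{s\mid\alpha\in\lambda(s)\}$. Our algorithms are uniform in these subroutines.

A \emph{lossy channel system} has a finite control and finitely many FIFO channels, initially empty. Each rule carries an action and performs at most one send or receive operation. A step consists of arbitrary message losses, one rule, and further losses. Propositions denote regular sets of configurations. Under the subword ordering, an LCS is an effective lossy WSTS, because all the sets above are effectively regular.

\emph{Lossy counter machines} (LCM) are defined in the same way, with counters that can be incremented, decremented, and reset, and with Presburger propositions. Because of losses, a reset has the same effect as a zero test. LCM are effective lossy WSTS as well.

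\section{Deciding Obstruction-Free Properties}\label{sec:dec}

Here is our main result. Obstructions are defined in Section~\ref{sub:obs}.

\begin{theorem}\label{th:main}
Let $\varphi$ be a formula of the modal $\mu$-calculus.
\begin{enumerate}
\item If $\varphi$ has no obstruction, then $\cS\models\varphi$ is semi-decidable over all effective lossy WSTS.
\item If $\varphi$ has an obstruction, then $\cS\models\varphi$ is $\Pi^0_1$-hard over LCS with four channels, and over LCM with four counters, even if propositions depend only on the control state.
\end{enumerate}
Hence, over each of these classes, model checking $\varphi$ is decidable if and only if neither $\varphi$ nor $\neg\varphi$ has an obstruction. Given the automaton $\varphi$, deciding this condition is \textsc{ExpTime}-complete.
\end{theorem}

We prove (1) in this section, (2) in Section~\ref{sec:undec}, and the last sentence in Section~\ref{sec:cplx}.

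\subsection{Obstructions}\label{sub:obs}
A \emph{marked system} $(\cW,Y)$ is an LTS $\cW$ with a set $Y$ of \emph{marked} states. We play two variants of the evaluation game on it. In both, a player with no allowed move loses, and infinite plays are judged by their parity unless stated otherwise.

\begin{definition}
In the \emph{fair game}, diamond moves must enter $Y$. Eve wins every infinite play that enters $Y$ only finitely often.

The \emph{two-mode game} carries a mode, \emph{low} or \emph{high}, which is initially low. In low mode, box moves must enter $Y$. After each modal move Eve may change the mode. She may raise it only if that move entered $Y$, and she may lower it only if that move was a diamond move. An infinite play is \emph{admissible} if
\begin{itemize}
\item its mode is eventually always high, or
\item it has infinitely many diamond moves and enters $Y$ infinitely often.
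\end{itemize}
Adam wins every infinite play that is not admissible.

An \emph{obstruction} for $\varphi$ is a marked system on which Eve wins the fair game and Adam wins the two-mode game.
\end{definition}

Note that a play whose mode changes infinitely often is admissible.

To read this definition, imagine a lossy battery, which is charged on entering a marked state and drained on entering any other state. If the battery always runs out, then Eve can rely on the fair game. If a sufficiently charged battery never runs out, then Adam can rely on the two-mode game. High mode means that the battery is sufficiently charged, and Eve can discharge it whenever she moves.

For instance, let $\cW$ have a marked initial state $y$, an unmarked state $w$, and the transitions
\[
  y\ru ay,\qquad y\ru bw,\qquad w\ru cw.
\]
This is an obstruction for $\chi$. Eve wins the fair game, since the only infinite play that stays marked is even. In the two-mode game, Adam plays $a$ while the mode is low, and $bc^\omega$ once it is high.

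\begin{lemma}\label{lem:fin}
The existence of an obstruction for $\varphi$ is decidable in exponential time. If there is one, then there is a finite one.
\end{lemma}
\begin{proof}
Treat $Y$ as a new proposition. We express both games as evaluation games of automata of polynomial size. After each modal move, these automata test whether the state just entered is marked. They remember the answer, and a player who has made a forbidden move loses at once.

For the fair game, apply Fact~\ref{fact:reg} with $e=0$ to the states that record an entry into $Y$. For the two-mode game, store the mode in the state as well, and let Eve update it through a disjunction. A play is admissible if and only if it is high infinitely often, or has infinitely many diamond moves and infinitely many entries into $Y$. With one more bit of memory, this says that some set $E$ of states is visited infinitely often. Apply Fact~\ref{fact:reg} with $e=1$. In both cases, take $\pi+2$ as the new priority function.

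The obstructions are the models of the first automaton and of the dual of the second. Satisfiability of such automata is in \textsc{ExpTime}, and a satisfiable automaton has a finite model \cite{EJ99,Wilke}.
\end{proof}

\subsection{Approximants}
Fix an effective lossy WSTS $\cS$. Our semi-algorithm collects finite information about $\cS$ until this information entails $\varphi$.

\begin{definition}
Let $Z\subseteq S$ be finite, with $s_0\in Z$. A \emph{$Z$-approximant} is an LTS $\cW$ with state set $W\supseteq Z$ and initial state $s_0$, together with a map $\rho\colon W\to S$ that preserves labels and is the identity on $Z$, such that for all $w,w'\in W$, $z\in Z$, and $a\in\Sigma$:
\begin{enumerate}
\item[(A1)] $w\ru az$ in $\cW$ if and only if $\rho(w)\ru az$ in $\cS$;
\item[(A2)] if $w\ru aw'$ and $z\le\rho(w')$, then $w\ru az$;
\item[(A3)] if $\Post_\cS(z)\subseteq Z$, then $\Post_\cW(z)\subseteq Z$.
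\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:test}
Given $Z$ and $\varphi$, one can decide whether all the $Z$-approximants satisfy $\varphi$.
\end{lemma}
\begin{proof}
The \emph{profile} of $s\in S$ consists of $\lambda(s)$, the set of $z\in Z$ with $z\le s$, and the set of $(a,z)\in\Sigma\times Z$ with $s\ru az$. By effectiveness, we can compute the finite set of profiles that occur in $\cS$.

The conditions on $\rho(w)$ only involve its profile. An approximant thus amounts to an LTS with distinct named states $z\in Z$, where every state carries one of the occurring profiles, each $z$ carries its own, and the label condition and (A1--A3) hold. This is expressed by a modal formula with nominals and the universal modality. Satisfiability of its conjunction with $\neg\varphi$ is decidable, since the $\mu$-calculus with nominals and the universal modality is decidable \cite{SV}.
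\end{proof}

Let $Z_1\subseteq Z_2\subseteq\cdots$ be a computable sequence of finite sets that contain $s_0$ and have union $S$. The semi-algorithm accepts as soon as it finds an $n$ such that all the $Z_n$-approximants satisfy $\varphi$. It is sound, because the lossy system $\cS$ is an approximant of itself. Theorem~\ref{th:main}(1) therefore follows from the next proposition.

\begin{proposition}\label{prop:div}
Suppose that $\cS\models\varphi$, and that for every $n$ some $Z_n$-approximant $\cW_n$ violates $\varphi$. Then $\varphi$ has an obstruction.
\end{proposition}

\subsection{Divergence Implies an Obstruction}

\paragraph{Overview}
Eve has a winning strategy on $\cS$. Adam has one on each $\cW_n$, and their limit is a strategy on $\cS$. We use lossiness to confine the modal moves of both strategies to a finite set $Y$ (Lemma~\ref{lem:range}). We then transfer them to a sufficiently precise approximant $\cW_n$ (Lemma~\ref{lem:transfer}). The obstruction is $(\cW_n,Y)$, on which Adam uses the limit strategy in low mode and his winning strategy in high mode.

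\paragraph{Plans}
A \emph{plan} for a player $P$ on $\cS$ is a pair $(R,\sigma)$, where $R$ is a set of positions containing $p_0$ and $\sigma$ selects a move at every position of $P$ in $R$. The \emph{$\sigma$-moves} are the selected moves and all the moves of the opponent from $R$. We require that they stay in $R$. The \emph{range} of the plan is the set of states entered by the modal moves that $\sigma$ selects.

Fix a weight function from $Q$ to $\{1,\dots,d\}$. A move has the weight of the automaton state at its source. More generally, a \emph{weighted graph} on $R$ is a set of edges $p\ru kp'$ with $p,p'\in R$ and $1\le k\le d$. The weight of a finite path is the largest weight of its edges, and is $0$ for an empty path. A weighted graph is \emph{won by $P$} if the largest recurring weight of every infinite path has the parity of $P$, even for Eve and odd for Adam.

\begin{lemma}\label{lem:range}
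Let $(R,\sigma)$ be a plan for $P$ on a lossy WSTS, and let $H$ be a weighted graph on $R$ that contains the $\sigma$-moves and is won by $P$. There is a plan $(R,\sigma')$ of finite range such that $H$, with the $\sigma'$-moves added, is still won by $P$.
\end{lemma}
\begin{proof}
Call a weight \emph{bad} if it has the parity of the opponent. For a bad $k$, write $p\succ_kp'$ if $H$ has a path of weight exactly $k$ from $p$ to $p'$. As $H$ is won by $P$, there is no infinite $\succ_k$-chain. We can thus define ordinals $r_k(p)=\sup\{r_k(p')+1\mid p\succ_kp'\}$. Every edge $p\ru\ell p'$ of $H$ satisfies
\begin{equation}\label{eq:rank}
  r_k(p)\ge r_k(p')\ \text{ for all bad $k\ge\ell$, strictly if $k=\ell$.}
\end{equation}
Conversely, a weighted graph whose edges satisfy \eqref{eq:rank} is won by $P$.

Let $r(p)$ be the tuple of the $r_k(p)$, and order these tuples componentwise. Fix a modal state $q$ of $P$. The pairs $\bigl(s,r(\sigma(s,q))\bigr)$ with $(s,q)\in R$ lie in a finite product of wqos, so they have a finite basis. Given $(s,q)\in R$, choose a basis element $\bigl(t,r(\sigma(t,q))\bigr)$ below its pair, and set $\sigma'(s,q)=\sigma(t,q)$. This move is legal, since $s\ge t$ and the system is lossy. It stays in $R$. It satisfies \eqref{eq:rank}, since it has the same source and weight as the old move, and a target of smaller or equal rank. At non-modal positions, let $\sigma'$ agree with $\sigma$.
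\end{proof}

\begin{lemma}\label{lem:transfer}
Let $(R,\sigma)$ be a plan for $P$ on $\cS$, and let $Y$ be a finite set containing $s_0$ and the range of the plan. There is a finite set $B$, with $Y\subseteq B\subseteq S$, with the following property. For every $Z\supseteq B$ and every $Z$-approximant $\cW$, there are a map $w\mapsto\hat w$ from $W$ to $B$, which is the identity on $Y$, and a plan $(R^\cW,\sigma^\cW)$ for $P$ on $\cW$, such that:
\begin{enumerate}
\item[(i)] $v\ru aw$ implies $v\ru a\hat w$ in $\cW$;
\item[(ii)] $R^\cW=\{(w,q)\mid(\hat w,q)\in R\}$, and the range of $\sigma^\cW$ is included in $Y$;
\item[(iii)] if a $\sigma^\cW$-path leads from $(w,q)\in R^\cW$ to $(y,q')$ with $y\in Y$, then a $\sigma$-path of the same weight leads from $(\hat w,q)$ to $(y,q')$ in $\cS$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let the \emph{color} of $s\in S$ record
\begin{itemize}
\item the state $s$ itself, if $s\in Y$,
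\item the set of $q$ such that $(s,q)\in R$, and
\item for each such $q$, the set of $(k,y,q')$ with $y\in Y$ such that a $\sigma$-path of weight $k$ leads from $(s,q)$ to $(y,q')$.
\end{itemize}
There are finitely many colors. Let $B$ be the union of a finite basis of each color class. For $w\in W$, choose $\hat w\in B$ with $\hat w\le\rho(w)$ and with the color of $\rho(w)$. This map is the identity on $Y$, and (i) holds by (A2).

Define $R^\cW$ as in (ii). Equivalently, $(w,q)\in R^\cW$ when $(\rho(w),q)\in R$. The positions $(w,q)$ and $(\rho(w),q)$ have the same owner. If this owner is $P$, let $\sigma^\cW$ copy the choice of $\sigma$ at $(\rho(w),q)$. For a modal move the target is in $Y\times Q$, so the copy is legal by (A1).

Every $\sigma^\cW$-move from $(v,q)\in R^\cW$ to $(w,q')$ is matched by a $\sigma$-move from $(\rho(v),q)$ to some $(s,q')$, where $s$ has the color of $\rho(w)$. For a non-modal move take $s=\rho(v)$. For a modal move of $P$ take $s=w$. For a modal move of the opponent take $s=\hat w$, which is a successor of $\rho(v)$ by (i) and (A1).

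It follows that $(w,q')\in R^\cW$, so that we have a plan. Property (iii) follows by induction on the length of the path: match its first move as above, and use the fact that the $\sigma$-paths to $Y$ and their weights are recorded in the color.
\end{proof}

\paragraph{Extracting the Obstruction}
\begin{proof}[Proof of Proposition~\ref{prop:div}]
Apply Fact~\ref{fact:reg} to the diamond states, with $e=1$. Adding the register affects none of our games. We use the priorities $\Omega$ as weights for Eve, and $\pi$ as weights for Adam. In particular, a move has $\pi$-weight at least $2$ exactly when it is a diamond move.

A positional winning strategy of Eve on $\cS$, with the positions it can reach, is a plan whose moves form a graph won by Eve. By Lemma~\ref{lem:range}, she has such a plan $(R_E,\sigma_E)$ of finite range.

For Adam, let $\tau_n$ be a positional winning strategy on $\cW_n$. For positions $p,p'\in S\times Q$ and a weight $k$, consider the following statements about $n$. They make sense as soon as $p,p'\in Z_n\times Q$.
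\begin{enumerate}
\item[(F1)] Some $\tau_n$-path leads from $p_0$ to $p$.
\item[(F2)] Statement (F1) holds, and there is a $\tau_n$-path of weight $k$ from $p$ to $p'$ that is a single move or ends with a diamond move.
\end{enumerate}
There are countably many such statements. By a diagonal argument, we may pass to a subsequence along which each of them is eventually constant. Let $R_A$ be the set of $p$ for which (F1) is eventually true. Let $H$ be the set of edges $p\ru kp'$ for which (F2) is eventually true. It is a weighted graph on $R_A$.

Let $p\in R_A$. By (A1) and (A3), for large $n$ the moves from $p$ are the same in $\cW_n$ as in $\cS$, and there are finitely many of them. If Eve owns $p$, then they all belong to $H$. If Adam owns $p$, then one of them is chosen by $\tau_n$ for infinitely many $n$, and therefore belongs to $H$; we select it. This defines a plan for Adam on $\cS$, with set of positions $R_A$, whose moves are in $H$.

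\begin{claim}\label{cl:H}
The graph $H$ is won by Adam.
\end{claim}
\begin{proof}
Suppose that an infinite path of $H$ has an even largest recurring weight $k$, and discard a prefix so that no larger weight occurs. Among the targets of the edges of weight $k$, infinitely many have the same automaton state $q$. By the wqo, one such target $(s,q)$ is followed later by another, $(s',q)$, with $s\le s'$.

For large $n$, the finitely many edges between them are all witnessed in $\cW_n$. This gives a $\tau_n$-path of weight $k$ from $(s,q)$ to $(s',q)$. Since $k\ge2$, it ends with a diamond move, along some transition $w\ru as'$. By (A2) we also have $w\ru as$, so Eve can close a cycle of weight $k$ at $(s,q)$. For large $n$, she can also reach $(s,q)$ against $\tau_n$. By repeating the cycle she obtains a play that is even, by Fact~\ref{fact:reg}. This contradicts the choice of $\tau_n$.
\end{proof}

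By Lemma~\ref{lem:range}, Adam has a plan $(R_A,\sigma_A)$ of finite range such that the union $H'$ of $H$ and of the $\sigma_A$-moves is won by Adam.

Let $Y$ consist of $s_0$ and of the ranges of $\sigma_E$ and $\sigma_A$. Lemma~\ref{lem:transfer} gives finite sets $B_E$ and $B_A$ for these two plans. Choose $n$ in our subsequence so large that $Z_n\supseteq B_E\cup B_A$, and that all the statements (F1) and (F2) about positions in $B_A\times Q$ have their final truth value. Put $\cW=\cW_n$. The next two claims show that $(\cW,Y)$ is an obstruction.

\begin{claim}
Eve wins the fair game on $(\cW,Y)$.
\end{claim}
\begin{proof}
She follows $\sigma_E^\cW$. She can always move, and her diamond moves enter $Y$. If a play enters $Y$ infinitely often, cut it at these entries. By Lemma~\ref{lem:transfer}(iii), each piece can be replaced by a $\sigma_E$-path in $\cS$ with the same ends and the same largest priority. The resulting infinite path is even, and so is the play.
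\end{proof}

\begin{claim}
Adam wins the two-mode game on $(\cW,Y)$.
\end{claim}
\begin{proof}
He follows $\sigma_A^\cW$ in low mode and $\tau_n$ in high mode. Below, $w\mapsto\hat w$ is the map into $B_A$ given by Lemma~\ref{lem:transfer}. We first check an invariant: in low mode the position is in $R_A^\cW$, and in high mode it is reachable from $p_0$ by a $\tau_n$-path. This ensures that Adam can always move. Only the changes of mode need attention.

When the mode rises, the position is some $(y,q)\in R_A^\cW$ with $y\in Y$. Then $(y,q)\in R_A$, so it is $\tau_n$-reachable by the choice of $n$. Suppose that the high phase that starts there comes to an end, at a position $(w,q')$, and let $k$ be its weight. Its last move is a diamond move. By Lemma~\ref{lem:transfer}(i), Eve could have moved to $(\hat w,q')$ instead. By the choice of $n$ again,
\begin{equation}\label{eq:phase}
  (y,q)\ru k(\hat w,q')\quad\text{is an edge of }H.
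\end{equation}
In particular $(\hat w,q')\in R_A$, that is, $(w,q')\in R_A^\cW$.

Now consider an admissible play. If it is eventually always high, then it shares a suffix with a play of $\tau_n$ from $p_0$, and is odd. Otherwise it has infinitely many diamond moves and enters $Y$ infinitely often. Cut it at every change of mode, and after every move that is made in low mode and enters $Y$. Each piece is either a whole high phase or a $\sigma_A^\cW$-path that ends in $Y$.

By \eqref{eq:phase} and Lemma~\ref{lem:transfer}(iii), a piece from $(v,q)$ to $(w,q')$ yields a path of $H'$ of the same weight from $(\hat v,q)$ to $(\hat w,q')$. These paths concatenate. As $H'$ is won by Adam, the largest recurring value of $\pi$ in the play is odd. Since there are infinitely many diamond moves, the play is odd by Fact~\ref{fact:reg}.
\end{proof}
This completes the proof of Proposition~\ref{prop:div}.
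\end{proof}

\section{Undecidable Cases}\label{sec:undec}

We now build the battery of Section~\ref{sub:obs} from a Minsky machine, and combine it with a finite obstruction. Throughout the section, $\cM$ is a deterministic Minsky machine with two counters, initially zero, whose first instruction is not a halt.

\subsection{A Lossy Battery}
The machines below have a distinguished counter or channel $\mathsf b$. To \emph{charge} means to add one token to $\mathsf b$. We only consider the configurations that can be obtained from the initial one by steps, charges, and losses.

\begin{lemma}\label{lem:timer}
From $\cM$ one can compute an LCM with four counters, and an LCS with four channels, such that each of these two machines $\cK$ satisfies the following.
\begin{enumerate}
\item[(K0)] The initial configuration has no infinite run.
\item[(K1)] If $\cM$ does not halt, then no configuration has an infinite run.
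\item[(K2)] If $\cM$ halts, then there is an $h$ such that every configuration with at least $h$ tokens in $\mathsf b$ has an infinite run.
\end{enumerate}
\end{lemma}
\begin{proof}
The LCM has counters $\mathsf b,\mathsf t,\mathsf c_1,\mathsf c_2$, and starts at the initial label of $\cM$. To \emph{move} a token is to decrement one counter and then to increment another.
\begin{itemize}
\item To simulate an instruction, $\cK$ first moves a token from $\mathsf b$ to $\mathsf t$. For an increment, it then moves a token from $\mathsf b$ to $\mathsf c_i$. For a test, it either moves a token from $\mathsf c_i$ to $\mathsf b$ and takes the nonzero branch, or resets $\mathsf c_i$ and takes the zero branch.
\item The halting label is a control state \emph{clean}. There, $\cK$ may repeatedly move tokens from $\mathsf t,\mathsf c_1,\mathsf c_2$ to $\mathsf b$. It may also reset these three counters in turn and go to the initial label.
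\item In every control state, $\cK$ may \emph{abort}: it decrements $\mathsf b$ and goes to \emph{clean}.
\end{itemize}
The initial configuration has no successor, which gives (K0).

The \emph{mass} of a configuration is the sum of its counters, plus one if a token is being moved. No step increases it. Along an infinite run it is eventually constant. From then on there are no losses and no aborts, and resets only apply to empty counters. The run cannot simulate forever, as $\mathsf t$ would exceed the mass. It cannot move tokens forever in \emph{clean} either. It thus leaves \emph{clean} through the three resets and later returns. In between, it performs a faithful halting run of $\cM$. This proves (K1).

If $\cM$ halts after $m$ instructions, take $h=2m+2$. The machine aborts and performs the three resets. It can then simulate $\cM$, return all the tokens to $\mathsf b$, and start again forever. This proves (K2).

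For the LCS, represent each counter by a channel, and each token by a message $1$. A reset of a channel $x$ is replaced by two successive \emph{flushes}, the first with a marker $\#$ and the second with a marker $\$$. A flush sends its marker on $x$. It then either receives this marker from $x$, and is complete, or consumes a token of $\mathsf b$ and goes back to the send. The new control states have no abort rule.

By induction, $x$ contains no $\#$ outside these gadgets. Its contents are thus in $\#^*$ after the first flush and in $\$^*$ after the second, so a completed gadget erases every $1$. Let the mass count only the messages $1$. An infinite run then has finitely many retries, and the proof of (K1) applies. From any configuration inside a gadget with at least $h$ tokens in $\mathsf b$, the gadget can be completed at the cost of at most one token. The value of $h$ allows for this, so (K2) holds too.
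\end{proof}

\subsection{An Obstruction Implies Undecidability}\label{sub:red}
Let $(\cW,Y)$ be a finite obstruction for $\varphi$, as provided by Lemma~\ref{lem:fin}. We define a machine $\cW\otimes\cK$, whose configurations are the pairs $(w,\kappa)$ of a state of $\cW$ and a configuration of $\cK$. Such a pair has the label of $w$. Each transition $v\ru aw$ of $\cW$ gives rules with action $a$ that lead from $v$ to $w$:
\begin{itemize}
\item if $w\in Y$, they charge $\cK$ and keep its control state;
\item if $w\notin Y$, they execute one rule of $\cK$.
\end{itemize}
This is an LCM with four counters, or an LCS with four channels. Theorem~\ref{th:main}(2) follows from the next proposition.

\begin{proposition}\label{prop:red}
We have $\cW\otimes\cK\models\varphi$ if and only if $\cM$ does not halt.
\end{proposition}
\begin{proof}
Suppose that $\cM$ does not halt. Eve follows her strategy for the fair game on the first component. Her modal moves enter $Y$, so they are always enabled. By (K1), every infinite play enters $Y$ infinitely often, and is therefore even.

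Suppose that $\cM$ halts. Declare the mode to be high at $(w,\kappa)$ exactly when $\kappa$ has an infinite run in $\cK$. By (K0) it is initially low. Adam follows his strategy for the two-mode game on the first component. When he enters $Y$, he charges without losses. He enters an unmarked state only in high mode, and then he chooses a successor of $\kappa$ that still has an infinite run.

His moves never lower the mode. A step of $\cK$ cannot raise it, so it only rises on entering $Y$. We thus obtain a legal play of the two-mode game. It remains to see that this play is admissible when it is infinite.

The only case to consider is that of a play that is eventually always low. It enters $Y$ infinitely often, since otherwise $\cK$ would have an infinite run from a low configuration. It has infinitely many diamond moves, since otherwise all its modal moves would eventually be charges without losses, and the mode would rise by (K2). The play is thus admissible, hence odd.
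\end{proof}

Some authors only allow an LCS to lose messages after a rule \cite{BBS}. The classification is the same for this semantics. Such an LCS is an effective lossy WSTS for the refinement of the subword ordering that also requires each channel to have the same first message, or to be empty on both sides. The reduction above applies to it unchanged.

\subsection{Trace Bounded Systems}\label{sub:tb}
It is stated in \cite[Section~6.2]{CFS} that emptiness of the $\omega$-language, under a Rabin condition, is decidable for trace bounded $\infty$-effective complete deterministic WSTS. In these systems the states form a continuous directed complete partial order, and the actions are partial continuous functions. The least upper bound $u^\omega(s)$ of the iterates $u^n(s)$ is computable whenever $s\le u(s)$, and the traces lie in some $w_1^*\cdots w_m^*$. Our running example shows that these hypotheses are insufficient.

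\begin{proposition}\label{prop:tb}
No algorithm decides, given a $\Pred$-effective and $\infty$-effective complete deterministic WSTS with traces in $a^*b^*c^*$, whether it has an infinite trace in $a^*bc^\omega$.
\end{proposition}
\begin{proof}
Take the states $\{0,1\}\times(\mathbb N\cup\{\omega\})$, ordered by equality on the first component and as usual on the second, with initial state $(0,0)$. Let $(0,n)\ru a(0,n+1)$ and $(0,n)\ru b(1,n)$, with the convention $\omega+1=\omega$. For $n\ge1$, let $(1,n)\ru c(1,f(n))$, where
\[
  f(n)=\begin{cases}n&\text{if $n=\omega$, or if $\cM$ halts within $n$ steps,}\\ n-1&\text{otherwise.}\end{cases}
\]
The function $f$ is computable, and $n-1\le f(n)\le n$ for finite $n$. Hence the three actions are monotonic and partial continuous. For finite $m$, the least $n$ with $f(n)\ge m$ is $m$ or $m+1$. For $m=\omega$ it is $\omega$. Bases of predecessor sets are therefore computable.

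If $s\le u(s)$ with $u$ nonempty, then either $u\in a^+$ and $u^\omega(s)=(0,\omega)$, or $u\in c^+$ and $u^\omega(s)=s$. The system is thus $\infty$-effective. All these algorithms are uniform in $\cM$. Finally, some $a^nbc^\omega$ is a trace if and only if $\cM$ halts.
\end{proof}

The argument in \cite{CFS} infers an infinite run from an increasing loop at an accelerated state. Here $c$ loops at $(1,\omega)$ whether or not it can be repeated forever from a reachable state. The decidability of trace boundedness itself, which is the main theorem of \cite{CFS}, is not affected by this example.

\section{Complexity of the Classification}\label{sec:cplx}

The following proposition completes the proof of Theorem~\ref{th:main}.

\begin{proposition}
Deciding whether neither $\varphi$ nor $\neg\varphi$ has an obstruction is \textsc{ExpTime}-complete.
\end{proposition}
\begin{proof}
Membership follows from Lemma~\ref{lem:fin}. For hardness, we reduce from the unsatisfiability of an automaton $\psi$, which is \textsc{ExpTime}-hard \cite{FL}. Let $\varphi=\chi\wedge\dia g\psi$, where $a,b,c,g$ are actions that do not occur in $\psi$.

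If $\psi$ is unsatisfiable, then model checking $\varphi$ is trivial. By Theorem~\ref{th:main}(2), neither $\varphi$ nor $\neg\varphi$ has an obstruction. Otherwise, take a model of $\psi$ and mark all its states. Attach it by a $g$-transition to the initial state of the two-state obstruction for $\chi$. The result is an obstruction for $\varphi$.
\end{proof}

\section{Verifying Lossy WSTS}\label{sec:verif}

Obstructions can often be excluded by inspection. We give a syntactic criterion and a topological one, and then turn to the computation of satisfaction sets.

\subsection{Four Decidable Fragments}
A cycle of an automaton, not necessarily simple, has the parity of its largest priority.

\begin{corollary}\label{cor:cycles}
If all the diamond-free cycles of $\varphi$ have the same parity, then $\varphi$ has no obstruction. If, in addition, all its box-free cycles have the same parity, then model checking $\varphi$ is decidable over effective lossy WSTS.
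\end{corollary}
\begin{proof}
Suppose that there is an obstruction, and let the two winning strategies play against each other. Neither player gets stuck, and we are free to choose the changes of mode.

If the diamond-free cycles are even, raise the mode after the first modal move, which enters $Y$, and never lower it. The play is admissible, hence odd. It therefore has infinitely many diamond moves. These enter $Y$, so Eve loses the fair game, a contradiction.

If the diamond-free cycles are odd, keep the mode low. Every modal move enters $Y$, so the play is even. It therefore has infinitely many diamond moves, and is admissible. Adam loses the two-mode game, a contradiction.

The second statement follows by applying the first to $\neg\varphi$ as well.
\end{proof}

The two choices of parities give four fragments, none of which restricts the cycles that mix diamonds and boxes. In a lossy WSTS, diamonds define upward closed sets and boxes define downward closed sets. The fragment whose diamond-free cycles are even and whose box-free cycles are odd thus corresponds to the guardedness condition of \cite{BBS}. The other three contain, respectively, all the formulae with only greatest fixed points, all those with only least fixed points, and all the nestings of the CTL operators $\mathsf{EG}$ and $\mathsf{AF}$.

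\subsection{A Topological Criterion}
Give the set of finitely branching trees its usual metric, in which two trees are close when they are isomorphic up to a large depth. We call $\varphi$ an $F_\sigma$ formula if its models form a countable union of closed sets, and a $\mathbf\Delta^0_2$ formula if both $\varphi$ and $\neg\varphi$ are $F_\sigma$.

\begin{proposition}\label{prop:top}
An $F_\sigma$ formula has no obstruction. Hence model checking a $\mathbf\Delta^0_2$ formula is decidable over effective lossy WSTS.
\end{proposition}
\begin{proof}
Let $(\cW,Y)$ be a finite obstruction. For $x=x_1x_2\cdots$ in $1\{0,1\}^\omega$, let $T(x)$ be the part of the unfolding of $\cW$ in which the $i$th transition must enter $Y$ whenever $x_i=1$. The map $T$ is continuous.

If $x$ has infinitely many ones, then Eve wins on $T(x)$ with her strategy for the fair game. If $x_i$ is its last one, then Adam wins on $T(x)$ with his strategy for the two-mode game, taking the mode to be high from the end of the $i$th modal move onwards. The preimage under $T$ of the models of $\varphi$ is thus the set of words with infinitely many ones. By Baire's theorem, this set is not $F_\sigma$.
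\end{proof}

\subsection{Computing Satisfaction Sets}
In an LCS, the set $\|\varphi\|$ of configurations that satisfy $\varphi$ is a Boolean combination of propositions and of upward closed sets. It is therefore regular. It need not be computable, even when model checking is decidable, as the case of termination shows \cite{Mayr}. This stronger requirement also has an effective characterization.

\begin{corollary}
Let $e,g$ be fresh actions and let $\alpha$ be a fresh proposition. There is an algorithm that computes $\|\varphi\|$ for every LCS if and only if
\[
  \psi=\nu X.\bigl([g]X\wedge[e](\alpha\leftrightarrow\varphi)\bigr)
\]
has no obstruction. In particular, this property of $\varphi$ is decidable.
\end{corollary}
\begin{proof}
If $\|\varphi\|$ is computable, then model checking $\psi$ reduces to the reachability of a regular set, which is decidable \cite{AJ1,BBS}. Hence $\psi$ has no obstruction.

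Conversely, given an LCS, add a new initial control state. Give it $g$-loops that send any message on any channel, and $e$-rules that lead to each old control state. If $\alpha$ denotes a regular set $U$ of old configurations, then the new system satisfies $\psi$ exactly when $U=\|\varphi\|$. If $\psi$ has no obstruction, this is semi-decidable, and we find $\|\varphi\|$ by dovetailing over all $U$.
\end{proof}

\section{On Non-Lossy WSTS}\label{sec:all}

In this section $\mathrm{AP}$ is empty, and $\varphi$ is \emph{universal}, meaning that it has no diamonds. If a system satisfies such a formula, then so does every system that it simulates. We consider arbitrary WSTS with the usual effectiveness hypotheses: $S$ and $\le$ are decidable, each $\Post_\cS(s)$ is finite and computable, and finite bases can be computed for $S$, for $\uc s\cap\uc t$, and for $\Pred(\uc s,a)$. We call them \emph{effective WSTS}. They include LCS and labeled reset Petri nets.

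\begin{theorem}\label{th:univ}
For a universal formula $\varphi$, the following are equivalent.
\begin{enumerate}
\item[(a)] Model checking $\varphi$ is decidable over all effective WSTS.
\item[(b)] Model checking $\varphi$ is decidable over labeled reset Petri nets.
\item[(c)] The formula $\varphi$ has no obstruction.
\item[(d)] Every finitely branching model of $\varphi$ is simulated by a finite model of $\varphi$.
\item[(e)] The formula $\varphi$ is $F_\sigma$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (a) implies (b). The LCM of Section~\ref{sub:red}, run without losses, is a labeled reset Petri net, and the two versions simulate each other. Thus (b) implies (c). The trees simulated by a given finite system form a closed set, so (d) implies (e). Proposition~\ref{prop:top} shows that (e) implies (c). Two implications remain.

\emph{(c) implies (d).} Let $T$ be the unfolding of a finitely branching model. The \emph{type} of a node $v$ is the set of $q$ such that Eve wins from $(v,q)$. Let $\cF_n$ be the quotient of $T$ that merges the nodes of depth at least $n$ that have the same type. It is finite and simulates $T$. Suppose that Adam has a positional winning strategy $\tau_n$ on every $\cF_n$. We construct an obstruction.

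Pass to a subsequence along which the $\tau_n$-reachability of each position of $T$ is eventually constant. As in the proof of Proposition~\ref{prop:div}, finite branching gives a plan $(R,\sigma)$ for Adam on $T$, where $R$ consists of the positions that are eventually reachable. For each node $v$, choose $n(v)$ larger than its depth and such that every $(v,q)\in R$ is $\tau_{n(v)}$-reachable. Take the disjoint union of $T$ and of all the $\cF_n$, and mark the nodes of $T$. For each transition $v\ru aw$ of $\cF_{n(v)}$, add an $a$-transition from the marked node $v$ to the state $w$ of $\cF_{n(v)}$.

In the fair game, Eve follows a winning strategy as long as the play stays in $T$. A play that leaves $T$ never returns, so she then only needs to avoid getting stuck. She does so by keeping the automaton state within the type of the current state. This is possible because every transition of $\cF_n$ comes from a transition of $T$ between nodes of the same types.

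In the two-mode game, Adam follows $\sigma$ in $T$ while the mode is low. If the mode rises at $v$, he continues with $\tau_{n(v)}$ in $\cF_{n(v)}$. As there are no diamond moves, the mode never falls, and a play that stays low is not admissible. Adam wins, which contradicts (c).

\emph{(d) implies (a).} Whether a finite system $\cF$ simulates $\cS$ is decidable \cite{ACJT}. Indeed, the sets $U_f$ of states not simulated by $f$ form the least solution of
\[
  U_f=\bigcup_{a\in\Sigma}\Pred\Bigl(\,\bigcap_{f\ru af'}U_{f'},\ a\Bigr),
\]
and the approximations of this solution are upward closed, hence stabilize. By (d), $\cS\models\varphi$ is thus semi-decidable.

For the complement, let $\cS'$ have a transition $s\ru at$ whenever $s\ru at'\ge t$ in $\cS$. The system $\cS'$ is lossy, and $\cS$ and $\cS'$ simulate each other. Suppose that they violate $\varphi$. By Lemma~\ref{lem:range}, which does not need finite branching, Adam has a winning strategy of finite range on $\cS'$. As there are no diamonds, the restriction of $\cS'$ to some finite set containing $s_0$ violates $\varphi$. Conversely, every such restriction is simulated by $\cS$. These restrictions can be enumerated, so $\cS\not\models\varphi$ is semi-decidable as well.
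\end{proof}

For linear-time properties, the criterion leaves exactly the co-safety properties.

\begin{corollary}
Let $L\subseteq\Sigma^\omega$ be $\omega$-regular. Whether all the infinite traces of $\cS$ belong to $L$ is decidable over effective WSTS if and only if $L$ is open. The same holds over LCS and over labeled reset Petri nets.
\end{corollary}
\begin{proof}
A deterministic parity automaton for $L$ yields a universal formula $\varphi$ for this property. Suppose that $L$ is open. In a finitely branching tree that satisfies $\varphi$, the nodes whose trace $u$ has $u\Sigma^\omega\not\subseteq L$ are finite in number, by K\"onig's lemma. The models of $\varphi$ thus form an open set, which is $F_\sigma$.

Suppose that $L$ is not open. Then the automaton has a reachable accepting cycle from which a rejecting cycle can be reached. This gives words $u,v,x,y$, with $v$ and $y$ nonempty, such that $uv^\omega\in L$ and $uv^nxy^\omega\notin L$ for all $n$. Take a path labeled $uv^\omega$, and attach a finite branch $xy^n$ after each prefix $uv^n$. This tree satisfies $\varphi$. Any finite system that simulates it has a trace $uv^nxy^\omega$, so (d) fails. We conclude by Theorems~\ref{th:univ} and~\ref{th:main}.
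\end{proof}

This corollary ignores the runs that block. Safety properties of the \emph{finite} traces define closed sets of trees, and remain decidable.

\section{Obstructions Are the Only Obstacle}

\begin{table}[ht]
\caption{The four possibilities for model checking a fixed formula on LCS. Here $\chi'$ is a copy of $\chi$ over fresh actions.}\label{tab}
\centering\small
\begin{tabular}{ccll}
\toprule
\multicolumn{2}{c}{Obstruction for}&&\\
$\varphi$&$\neg\varphi$&Model checking&Example\\
\midrule
No&No&decidable&$\nu X.(\dia aX\wedge[b]X)$\\
Yes&No&$\Pi^0_1$-complete&$\chi$\\
No&Yes&$\Sigma^0_1$-complete&$\neg\chi$\\
Yes&Yes&$\Sigma^0_1$-hard and $\Pi^0_1$-hard&$\chi\wedge\neg\chi'$\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab} summarizes the classification. Every undecidable $\mu$-calculus property of LCS is shown undecidable by the reduction of Section~\ref{sub:red}, applied to the property or to its negation. Every decidable one is decided by running the semi-algorithm of Section~\ref{sec:dec} on both.

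Two questions remain. Our termination proof uses compactness, and gives no bound on the running time, so we do not know the complexity of the decidable cases in general. For WSTS that are not lossy, we have classified only the universal properties and their negations, and the case of formulae that mix both modalities is left open.

\end{document}
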